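\documentclass[12pt]{amsart}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}

\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\numberwithin{equation}{section}

\renewcommand\>{\rangle}
\newcommand\<{\langle}
\newcommand\NN{\mathbb N}
\newcommand\QQ{\mathbb Q}
\newcommand\ZZ{\mathbb Z}
\renewcommand\aa{{\mathbf a}}
\newcommand\bb{{\mathbf b}}
\newcommand\ee{{\mathbf e}}
\newcommand\xx{{\mathbf x}}
\newcommand\yy{{\mathbf y}}
\newcommand\cat{\mathsf c}
\newcommand\PSPACE{\textup{\textsf{PSPACE}}}
\DeclareMathOperator\lcm{lcm}
\DeclareMathOperator\vect{vec}

\begin{document}

\title[The complexity of factorization invariants]{On the complexity of factorization invariants in numerical monoids}
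\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Length sets, delta sets, and $\omega$-primality in numerical monoids can be computed by dynamic programming. Barron, O'Neill, and Pelayo asked for such an algorithm for the catenary degree. We prove that computing the catenary degree of an element is \PSPACE-complete even when the input is written in unary, so no algorithm of comparable efficiency exists unless $\mathsf P = \PSPACE$. For binary input, the problem is \PSPACE-complete already for monoids with $34$ generators. In contrast, for any fixed number of generators, delta sets, $\omega$-primality, and the catenary degree of the whole monoid admit polynomial-time algorithms. We also give an explicit bound on the point at which the catenary degree becomes periodic, and show that this point can be exponentially large in a power of the largest generator.
\end{abstract}

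\maketitle

\section{Introduction}\label{s:intro}

Much of what is known about factorization in a numerical monoid $S = \<n_1, \ldots, n_k\>$ was first observed in computed data. Four invariants have received particular attention: the length set $\mathsf L(n)$, the delta set $\Delta(n)$, the $\omega$-primality $\omega(n)$, and the catenary degree $\cat(n)$. Each can be read off from sets of factorizations, but these sets are usually too large to list. Barron, O'Neill, and Pelayo~\cite{dynamic} gave dynamic algorithms for the first three invariants that never list factorizations and run in time polynomial in $n$ and $n_k$. For $\Delta$ and $\omega$, they combined these algorithms with polynomial bounds on the start of periodic or quasilinear behavior.

The catenary degree was left open. It is eventually periodic~\cite{catenaryperiodic,factorhilbert}, but \cite[Section~7]{dynamic} notes that no bound on the start of the periodicity is known, and \cite[Problem~7.4]{dynamic} asks for a dynamic algorithm. One may also ask which of these invariants can be computed in time polynomial in the number of digits of the input. Such algorithms are known for delta sets when $k = 3$~\cite{deltadim3,deltadim3sym}.

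We address all three questions, and in each case the function $\cat(n)$ behaves differently from the other invariants.
\begin{enumerate}
\item For every fixed $k$, the invariants $\omega(n)$ and $\cat(S)$ can be computed, and $\Delta(S)$ can be searched, in time polynomial in the number of digits (Theorem~\ref{t:polytime}).
\item For every fixed $k \ge 34$, deciding whether $\cat(n) \le N$ is \PSPACE-complete. It is \PSPACE-hard even to approximate $\cat(n)$ within a factor $n^\varepsilon$, for some $\varepsilon > 0$ (Theorem~\ref{t:fixed}).
\item When $k$ may vary, deciding whether $\cat(n) \le 3$ is \PSPACE-complete for unary input (Theorem~\ref{t:unary}). Unless $\mathsf P = \PSPACE$, the efficient algorithm sought in \cite[Problem~7.4]{dynamic} does not exist.
\item The catenary degree is periodic for $n \ge \lcm(n_1, \ldots, n_k)^{2k}$ (Theorem~\ref{t:upper}). There are infinitely many monoids in which periodicity starts only after $2^{n_k^\varepsilon}$, for an absolute constant $\varepsilon > 0$ (Theorem~\ref{t:lower}). These two statements are unconditional.
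\end{enumerate}

The first result is a fairly direct application of a theorem of Barvinok and Woods~\cite{barvinokwoods}. Descriptions of factorization invariants by Presburger formulas, of the kind it requires, were used by Bogart, Goodrick, and Woods~\cite{parametric} to study parametric families. The other three results are the main contribution.

The closest earlier hardness theorem is due to Cardinal, Demaine, Eppstein, Hearn, and Winslow~\cite{reconfiguration}. They showed that it is \PSPACE-complete, for unary input, to decide whether two \emph{given} subsets with the same sum are joined by moves involving three elements. Their number of summands is unbounded. Moreover, the catenary degree depends on \emph{all} factorizations, with arbitrary multiplicities, including those that encode nothing. Handling these is the main difficulty in~(3). Global connectivity is known to be \PSPACE-complete for solution sets of Boolean formulas~\cite{gkmp}, and Nguyen and Pak~\cite{shortpresburger} obtained hardness in fixed dimension from alternating quantifiers. Geroldinger and Moscariello~\cite{noformula} showed that the catenary degree is not given by polynomial formulas. We know of no earlier complexity lower bound for it.

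Section~\ref{s:background} collects definitions and the \PSPACE-hard problem used in both reductions. Section~\ref{s:polytime} contains the polynomial-time algorithms, and Section~\ref{s:fixed} proves hardness for a fixed number of generators. In Section~\ref{s:unary}, we build monoids with small generators that simulate circuits (Proposition~\ref{p:simulation}) and deduce hardness for unary input. Section~\ref{s:dissonance} bounds the start of periodicity from both sides, and Section~\ref{s:futurework} lists open problems.

\section{Background}\label{s:background}

We write $\NN$ for the non-negative integers. Intervals such as $[a,b]$ consist of integers.

\begin{defn}\label{d:monoid}
Let $S = \<n_1, \ldots, n_k\> \subset \NN$ be a numerical monoid with minimal generators, or \emph{atoms}, $n_1 < \cdots < n_k$, where $k \ge 2$. For $\aa \in \NN^k$, put $\varphi(\aa) = \sum_i a_in_i$ and $|\aa| = \sum_i a_i$. The \emph{factorizations} of $n \in S$ form the set $\mathsf Z(n) = \varphi^{-1}(n)$, and we often regard them as multisets of atoms. The \emph{length set} of $n$ is $\mathsf L(n) = \{|\aa| : \aa \in \mathsf Z(n)\}$. The \emph{delta set} $\Delta(n)$ consists of the differences of consecutive elements of $\mathsf L(n)$, and $\Delta(S) = \bigcup_n \Delta(n)$.

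A \emph{bullet} for a nonzero $n \in S$ is a vector $\bb \in \NN^k$ such that $\varphi(\bb) - n \in S$ and $\varphi(\bb) - n - n_i \notin S$ whenever $b_i > 0$. The largest length of a bullet is $\omega(n)$; see \cite[Section~4]{dynamic}.
\end{defn}

\begin{defn}\label{d:catenary}
The \emph{distance} between $\aa, \bb \in \mathsf Z(n)$ is the larger of their two lengths after their common atoms are cancelled. Passing between factorizations at distance at most $N$ is an \emph{$N$-move}, and factorizations joined by a sequence of $N$-moves are \emph{$N$-connected}. The \emph{catenary degree} $\cat(n)$ is the least $N \in \NN$ for which all of $\mathsf Z(n)$ is $N$-connected. We put $\cat(S) = \sup_n \cat(n)$.
\end{defn}

\begin{example}\label{e:catenary}
In $\<6,9,20\>$, the factorizations of $60$ are
$$(10,0,0),\ (7,2,0),\ (4,4,0),\ (1,6,0),\ (0,0,3).$$
The first four are $3$-connected. Their distances from the last are $10$, $9$, $8$, and $7$, so $\cat(60) = 7$.
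\end{example}

We use Schur's bound $F(S) \le n_1n_k - n_1 - n_k$ on the largest integer outside $S$; see~\cite{brauer}. The next lemma is a form of the description of $\cat(S)$ in~\cite{catenarybetti}.

\begin{lemma}\label{l:betti}
For $N \in \NN$, we have $\cat(S) > N$ if and only if there are $n \in S$ and $T \subset [1,k]$ such that
\begin{enumerate}
\item[(i)] $n \in \<n_i : i \in T\> \cap \<n_j : j \notin T\>$,
\item[(ii)] $n - n_i - n_j \notin S$ for all $i \in T$ and $j \notin T$, and
\item[(iii)] every factorization of $n$ supported in $T$ has length greater than $N$.
\end{enumerate}
Any such $n$ is at most $n_1n_k + n_k$. In particular, $\cat(S) \le 2n_k$.
\end{lemma}

\begin{proof}
Given $n$ and $T$, no $N$-move leaves the set of factorizations supported in $T$, so $\cat(n) > N$. Conversely, choose the least $n$ with $\cat(n) > N$. By minimality, two factorizations of $n$ that share an atom are $N$-connected, so different $N$-components have disjoint supports. At most one component contains a factorization of length at most $N$. Choose a component containing none, and let $T$ be the union of its supports.

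By (i) and (iii), $n > 0$, so $T$ and its complement are nonempty. Then (ii) gives $n \le F(S) + 2n_k \le n_1n_k + n_k$, and (iii) gives $N < n/n_1 \le 2n_k$.
\end{proof}

Integers are written in binary unless we say otherwise, and reductions are polynomial-time many-one reductions. A factorization of $n$ occupies $O(k \log n)$ bits. By Savitch's theorem~\cite{savitch}, one can therefore test each pair of factorizations for $N$-connectedness in polynomial space. Thus \emph{deciding whether $\cat(n) \le N$ lies in \PSPACE}, and only hardness will need proof.

For a map $F$ from a finite set to itself, let $G_F$ be the graph with edges $\{w, F(w)\}$. Each component of $G_F$ contains exactly one cycle of $F$. Call a word in $\{0,1\}^m$ \emph{flagged} if its leading bit is $1$, and let $\bot = 11\cdots1$. The following lemma uses the standard device of attaching a clock to a machine.

\begin{lemma}\label{l:circuit}
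Given a Boolean circuit computing a map $F:\{0,1\}^m \to \{0,1\}^m$ that sends every flagged word to $\bot$, it is \PSPACE-hard to decide whether $G_F$ is connected.
\end{lemma}

\begin{proof}
Fix a halting deterministic machine that uses polynomial space, and fix an input. Encode configurations by words $c \in \{0,1\}^s$, and let $c_0$ be the initial one. Let $c^+$ be the successor of $c$, where $c^+ = c$ for halting or meaningless words. Write unflagged words of length $2s+1$ as $(0,t,c)$ with $0 \le t < 2^s$. Put $F(0,t,c) = (0,t+1,c^+)$ for $t < 2^s - 1$. Let $F(0,2^s-1,c)$ be $\bot$ if $c$ is accepting, and $(0,0,c_0)$ otherwise.

Every cycle other than $\{\bot\}$ passes through $(0,0,c_0)$. The machine halts within $2^s - 1$ steps, so such a cycle exists exactly when the input is rejected.
\end{proof}

\section{Polynomial-time algorithms in fixed embedding dimension}\label{s:polytime}

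A \emph{projected set} is the image of the integer points of a rational polytope under an integer linear map. We use the following consequence of the theory of short rational generating functions.

\begin{thm}[Barvinok and Woods \cite{barvinokwoods}]\label{t:bw}
Fix $d$ and $r$. Given at most $r$ projected sets in a common space $\ZZ^e$ with $e \le d$, each coming from a polytope in $\mathbb R^d$, one can compute in polynomial time the cardinality of any set formed from them by unions, intersections, and differences.
\end{thm}

\begin{thm}\label{t:polytime}
Fix $k$. For $S = \<n_1, \ldots, n_k\>$ and nonzero $n \in S$, there are polynomial-time algorithms that
\begin{enumerate}
\item[(a)] decide whether $\Delta(S)$, or $\Delta(n)$, meets a given interval;
\item[(b)] compute $\omega(n)$; and
\item[(c)] compute $\cat(S)$.
\end{enumerate}
In particular, $\Delta(S)$ can be listed in time polynomial in $\log n_k$ and $|\Delta(S)|$.
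\end{thm}

\begin{proof}
(a) By \cite[Corollary~3]{deltaperiodic}, $\Delta(S)$ is the union of the sets $\Delta(x)$ with $x \le R = 2kn_2n_k^2 + n_1n_k$. Consider triples $(x,\ell,\delta)$ with $x, \ell \in [0,R]$ and $\delta \ge 1$ in the given interval. Each of the conditions
$$\ell \in \mathsf L(x), \qquad \ell + \delta \in \mathsf L(x), \qquad \mathsf L(x) \cap [\ell+1, \ell+\delta-1] \ne \emptyset$$
defines a projected set, obtained by forgetting a factorization of $x$. Use Theorem~\ref{t:bw} to count the triples that satisfy the first two conditions but not the third. For $\Delta(n)$, take $x = n$ and $\ell \le n$. Bisecting intervals lists $\Delta(S)$.

(b) Every bullet has length at most $n + n_k + F(S) \le n + n_1n_k$. Among vectors $\bb$ whose length lies between a given $\ell$ and this bound, each of the conditions $\varphi(\bb) - n \in S$, $\varphi(\bb) - n - n_i \in S$, and $b_i = 0$ defines a projected set. We can therefore count bullets of length at least $\ell$, and find $\omega(n)$ by binary search.

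(c) For given $N$ and $T$, the integers in $[0, n_1n_k + n_k]$ that satisfy Lemma~\ref{l:betti}(i)--(iii) form a Boolean combination of boundedly many projected sets. Test all $2^k$ sets $T$, and find $\cat(S)$ by binary search.
\end{proof}

\section{The catenary degree in fixed embedding dimension}\label{s:fixed}

By Theorem~\ref{t:polytime}(c), the maximum of the function $\cat$ is easy to find when $k$ is fixed. In this section, we show that its individual values are not. We first realize the solutions of a linear system as a set of factorizations, using the classical technique of aggregating equations~\cite{aggregation}.

\begin{lemma}\label{l:aggregate}
Let $A$ be an integer $r \times k$ matrix with distinct columns and entries in $[-\alpha,\alpha]$, where $k \ge 2$, and let $T \ge 1$. Suppose
$$Z = \{\xx \in \NN^k : A\xx = \bb,\ |\xx| = T\}$$
is nonempty. One can construct in polynomial time a numerical monoid with exactly $k$ atoms and an element $n \le 2T^2(2\alpha T + 1)^r$ such that $\mathsf Z(n) = Z$, up to the order of the coordinates.
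\end{lemma}

\begin{proof}
Add $\alpha|\xx| = \alpha T$ to each equation, so that the entries of $A$ lie in $[0,2\alpha]$, and let $q = 2\alpha T + 1$. When $|\xx| = T$, the entries of $A\xx$ lie in $[0,q-1]$. In particular, so do those of $\bb$. Put
$$K = Tq^r, \qquad n_i = K + \sum_j A_{ji}q^{j-1}, \qquad n = TK + \sum_j b_jq^{j-1}.$$
If $|\xx| > T$, then $\sum_i x_in_i \ge (T+1)K > n$. If $|\xx| < T$, then $\sum_i x_in_i \le (T-1)(K + q^r) < n$. If $|\xx| = T$, comparing digits in base $q$ shows that $\sum_i x_in_i = n$ exactly when $A\xx = \bb$.

The $n_i$ are distinct and lie in $[K,2K-1]$, so none is a sum of the others. Finally, divide the $n_i$ and $n$ by $\gcd(n_1, \ldots, n_k)$, which divides $n$ because $Z \ne \emptyset$.
\end{proof}

The next step gives three linear forms so much weight that distance barely depends on anything else. The catenary degree then detects the connectivity of a \emph{projection} of the solution set, and this projection can be far from convex.

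\begin{prop}\label{p:projection}
Let $Y = \{\yy \in \NN^s : A\yy = \bb\}$ be nonempty, and let $\pi:\ZZ^s \to \ZZ^3$ be linear. Suppose $B \ge 1$ is an integer such that $|\yy| \le B$ and $\pi(\yy) \in [0,B]^3$ for all $\yy \in Y$. For any fixed $k \ge s + 4$, one can construct in polynomial time a numerical monoid with exactly $k$ atoms and an element $n$ with the following properties.
\begin{enumerate}
\item[(a)] If $\pi(Y)$ is connected by steps $\pm\ee_1, \pm\ee_2, \pm\ee_3$, then $\cat(n) \le 4B$.
\item[(b)] If $\pi(Y)$ is a union of two nonempty sets at $\ell_\infty$-distance at least $D$, then $\cat(n) \ge 2BD$.
\end{enumerate}
If the number of equations is also fixed, then $n$ is bounded by a polynomial in $B$ and the absolute values of the entries of $A$ and $\pi$.
\end{prop}

\begin{proof}
By adding variables together with equations setting them to zero, we may assume $k = s + 4$. Whenever $y_i$ and $y_j$ with $i < j$ have the same coefficients in $A$ and in $\pi$, adjoin the equation $y_j = 0$. This does not change $\pi(Y)$. The columns of $\binom{A}{\pi}$ are now distinct, and they are nonzero because $Y$ is finite and nonempty.

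Introduce variables $h_0, h_1, h_2, h_3 \in \NN$ and equations
$$2B\pi_j(\yy) - h_j = 0 \quad (j = 1,2,3), \qquad |\yy| + h_0 + h_1 + h_2 + h_3 = B + 6B^2.$$
Each $\yy \in Y$ extends to exactly one solution. Apply Lemma~\ref{l:aggregate}, with the last equation fixing the length. The columns of the other equations are distinct: only $h_0$ has a zero column, and for $j \ge 1$, only $h_j$ has an odd coefficient in the $j$th new equation.

All factorizations of $n$ have the same length, so their distance is half their $\ell_1$-distance. Suppose $\pi(\yy)$ and $\pi(\yy')$ are equal or differ by a unit step. The $\ell_1$-distance then receives at most $2B$ from the $y_i$, at most $2B$ from $h_1, h_2, h_3$, and at most $3B$ from $h_0$. This proves~(a). The distance is also at least the change in any one coordinate, so it is at least $2B\|\pi(\yy) - \pi(\yy')\|_\infty$. This proves~(b).
\end{proof}

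To keep the number of variables fixed, we run a circuit on a small machine whose program is stored in one integer.

\begin{defn}\label{d:machine}
Fix integers $\ell \ge 2$ and $P \ge 1$, and put $Q = 2^{\ell+1}$ and $U = Q(3P+4)$. Each integer in $[0,U-1]$ can be written uniquely as $\alpha + 2\mu + Q\rho$, with an \emph{accumulator} $\alpha \in \{0,1\}$, a \emph{memory} $\mu \in [0,2^\ell-1]$, and a \emph{program} $\rho \in [0,3P+3]$. Define $f:[0,U-1] \to [0,U-1]$ as follows.

If $\rho = 0$, replace $\rho$ by $P$. Otherwise, write $\rho = 3p + \iota$ with $\iota \in \{1,2,3\}$ and $\mu = 2w + \beta$ with $\beta \in \{0,1\}$. Replace $(\alpha,\mu,\rho)$ by $(\alpha',\, w + 2^{\ell-1}\beta',\, p)$, where
$$(\alpha',\beta') = \begin{cases}
(\alpha,\beta) & \text{if } \iota = 1 \quad \text{(skip)},\\
(\alpha(1-\beta),\beta) & \text{if } \iota = 2 \quad \text{(read)},\\
(1,\alpha) & \text{if } \iota = 3 \quad \text{(write)}.
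\end{cases}$$
\end{defn}

\begin{lemma}\label{l:machine}
Given a circuit for $F:\{0,1\}^m \to \{0,1\}^m$, one can find $\ell$ and $P$ in polynomial time, with $\ell$ polynomially bounded, such that $G_f$ is connected if and only if $G_F$ is.
\end{lemma}

\begin{proof}
The program $\sum_j \iota_j3^{j-1}$ executes the instructions $\iota_1, \iota_2, \ldots$ in order. Each instruction rotates the $\ell$ bits of memory by one place. A block of $\ell$ instructions therefore applies its $i$th instruction to the $i$th bit and returns every bit to its original place. Starting with $\alpha = 1$, two blocks can set any chosen bit to the NOR of any chosen set of bits, again ending with $\alpha = 1$.

Use the first $m$ bits to hold a word $w$, and the others as scratch space. Let $P$ encode the following program. First write to a scratch bit, so that $\alpha = 1$. Next evaluate, in the scratch space, a circuit of NOR gates for the complement of $F(w)$. Then overwrite $w$ by $F(w)$, and set every scratch bit to $1$, the NOR of the empty set.

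Every orbit of $f$ returns to $\rho = 0$, and the first return map is
$$(\alpha, w, \text{scratch}) \longmapsto (1, F(w), 11\cdots1).$$
Hence $f$ and $F$ have the same number of cycles.
\end{proof}

\begin{thm}\label{t:fixed}
Fix $k \ge 34$. Given a numerical monoid $S$ with exactly $k$ atoms, $n \in S$, and $N \in \NN$, it is \PSPACE-complete to decide whether $\cat(n) \le N$. Moreover, for some $\varepsilon = \varepsilon(k) > 0$, it is \PSPACE-hard to find a number between $\cat(n)$ and $n^\varepsilon\cat(n)$.
\end{thm}

\begin{proof}
Take $F$ as in Lemma~\ref{l:circuit} and $f$ as in Lemma~\ref{l:machine}. We use $30$ variables in $\NN$: twelve variables $r_{\iota\alpha\beta}$, indexed by $\iota \in \{1,2,3\}$ and $\alpha,\beta \in \{0,1\}$, together with
$$w, \bar w, p, \bar p, \quad s, x, \bar x, \quad s', t, \bar t, \qquad \sigma, \tau, z, \bar z, a, \bar a, b, \bar b.$$
Abbreviate $\sum r_{\iota\alpha\beta}$ by $R$, and let $Y$ be the solution set of
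\begin{gather}
R + s + s' = 1, \qquad w + \bar w = (2^{\ell-1} - 1)R, \qquad p + \bar p = PR, \label{e:one}\\
x + \bar x = (Q-1)s, \qquad t + \bar t = (U-1)s', \label{e:two}\\
z + \bar z + U\sigma + U\tau = U, \qquad a + \bar a = U^2\sigma, \qquad b + \bar b = U^2\tau. \label{e:three}
\end{gather}
With $(\alpha',\beta')$ determined by $(\iota,\alpha,\beta)$ as in Definition~\ref{d:machine}, define linear forms
\begin{align*}
u &= \textstyle\sum (\alpha + 2\beta + Q\iota)\,r_{\iota\alpha\beta} + 4w + 3Qp + x + t,\\
v &= \textstyle\sum (\alpha' + 2^\ell\beta')\,r_{\iota\alpha\beta} + 2w + Qp + x + QPs + t,
\end{align*}
and let $\pi = (Uu + a,\ Uv + b,\ U\sigma + z)$. The hypotheses of Proposition~\ref{p:projection} hold with $B = 2U^2$.

In \eqref{e:one} and \eqref{e:two}, the case $R = 1$ describes the execution of an instruction, the case $s = 1$ describes reloading the program, and the case $s' = 1$ gives $u = v$. Thus $(u,v)$ ranges over
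$$E = \{(u,f(u)) : 0 \le u < U\} \cup \{(u,u) : 0 \le u < U\}.$$
In \eqref{e:three}, the pair $(\sigma,\tau)$ is $(0,0)$, $(0,1)$, or $(1,0)$. Consequently $\pi(Y)$ is the union, over $(u,v) \in E$, of the lattice paths
\begin{align*}
X_{u,v} = {} & \{(Uu,Uv,z) : 0 \le z \le U\} \\
& \cup \{(Uu,Uv+b,0) : 0 \le b \le U^2\} \\
& \cup \{(Uu+a,Uv,U) : 0 \le a \le U^2\}.
\end{align*}

Two paths with the same $u$ meet at $(Uu,U^2,0)$, and two with the same $v$ meet at $(U^2,Uv,U)$. In particular, $X_{u,f(u)}$ meets both $X_{u,u}$ and $X_{f(u),f(u)}$. If $G_f$ is connected, then so is $\pi(Y)$, and Proposition~\ref{p:projection} gives $\cat(n) \le 8U^2$.

If $u \ne u'$ and $v \ne v'$, then $X_{u,v}$ and $X_{u',v'}$ are at $\ell_\infty$-distance at least $U$. Indeed, two segments of the first two kinds are separated in the first coordinate. Two segments of the first or third kind are separated in the second coordinate. A segment of the second kind and one of the third are separated in the last coordinate. If $G_f$ is disconnected, group the paths according to whether $u$ and $v$ lie in a chosen component. Proposition~\ref{p:projection} then gives $\cat(n) \ge 4U^3$.

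Taking $N = 8U^2$ proves the first claim. We have $n \le U^C$ for a constant $C$ depending only on $k$, and the two bounds differ by the factor $U/2 > U^{1/2}$. The second claim follows with $\varepsilon = 1/(2C)$.
\end{proof}

\section{Dynamic algorithms for the catenary degree}\label{s:unary}

The generators in Section~\ref{s:fixed} are exponentially large, so Theorem~\ref{t:fixed} does not exclude an algorithm whose running time is polynomial in $n$. To exclude one, we must simulate a circuit using generators of polynomial size. A single equation with such small coefficients cannot enforce all of the constraints we need, and it will have many unwanted solutions. We therefore add atoms that join the unwanted solutions into one component without disturbing the others.

\subsection{Absorbing unwanted factorizations}

\begin{defn}\label{d:absorb}
Fix $y \ge 2$, a set $A \subset [y,2y-1]$ with $y \in A$ and $|A| \ge 2$, and a set $B \subset [1,y-1]$. Put $Y = 12y$. Let $S(A,B)$ be generated by
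\begin{itemize}
\item the \emph{main atoms} $12a$, for $a \in A$;
\item the \emph{triggers} $p = Y + 3$ and $q_\sigma = Y + 12\sigma - 3$, for $\sigma \in B$; and
\item the \emph{absorbers}, namely all $z \in [Y,2Y-1]$ with $z \equiv 1 \pmod 6$.
\end{itemize}
A multiset of atoms is \emph{pure} if it contains only main atoms, and \emph{mixed} otherwise.
\end{defn}

These generators are distinct, lie in $[Y,2Y-1]$, and include $Y$ and $Y+1$. They are therefore the atoms of a numerical monoid.

\begin{lemma}\label{l:absorb}
In $S(A,B)$, the following hold.
\begin{enumerate}
\item[(a)] Every multiple $n \ge 8Y$ of $6$ has a mixed factorization, and all of its mixed factorizations are $3$-connected.
\item[(b)] If a factorization contains main atoms $12a$ and $12a'$ with $a + a'$ congruent modulo $y$ to an element of $B$, then it is within one $3$-move of a mixed factorization.
\item[(c)] If a mixed multiset of at most three atoms has sum $12x$ with $x \in \ZZ$, then $x \equiv \sigma$ or $x \equiv \sigma + a \pmod y$ for some $\sigma \in B$ and $a \in A$.
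\end{enumerate}
\end{lemma}

\begin{proof}
(a) Fix a mixed factorization of $n$. It has at least four atoms. Suppose it has no absorber, and choose a trigger in it. Among three other atoms, two are congruent modulo $6$. These two and the trigger have a sum that is $3$ modulo $6$ and lies in $[3Y+3,6Y-15]$. Every such integer is a sum of three absorbers. Hence we may assume the factorization contains an absorber $z$.

Put $z_0 = Y + 1$. Given another atom $a$ of the factorization, let $\bar a \in \{Y, z_0, p\}$ be the least atom congruent to $a$ modulo $6$. Since $Y \le z + a - \bar a < 3Y$, there is an absorber $z'$ with
\begin{equation}\label{e:absorb}
z + a = z' + \bar a \qquad \text{or} \qquad z + a = z' + \bar a + Y.
\end{equation}
Repeating this $3$-move, we reach a factorization consisting of one absorber $z$, some number $j$ of copies of $z_0$, some number $i$ of copies of $p$, and copies of $Y$.

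The move $3z_0 = p + 2Y$ reduces to the case $j \le 2$. If $z < 2Y - 5$, the move $z + 2p = (z+6) + 2Y$ removes two copies of $p$. If $z = 2Y - 5$, choose a main atom $a > Y$. Then $3Y + 1 - a$ is an absorber, and we use $z + 2p = (3Y + 1 - a) + a + Y$ followed by~\eqref{e:absorb}. Thus we may also assume $i \le 1$.

Now $1 + j + 3i \equiv 0 \pmod 6$ forces $(j,i) = (2,1)$. The absorber $z$ and the number of copies of $Y$ are then determined by $n$, so every mixed factorization leads to the same one. This factorization exists because $n - 2z_0 - p$ exceeds $Y$ and is $1$ modulo $6$.

(b) For some $\sigma \in B$, the sum $12a + 12a'$ equals $p + q_\sigma$ or $p + q_\sigma + Y$.

(c) Reducing modulo $3$ shows that the number of absorbers is $0$ or $3$. Three absorbers have an odd sum, so there are none. By parity, there are exactly two triggers. Since $p \equiv 3$ and $q_\sigma \equiv 9 \pmod{12}$, they are $p$ and some $q_\sigma$, whose sum is $12(2y + \sigma)$. At most one main atom remains.
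\end{proof}

\subsection{Simulating a pair of circuits}

\begin{defn}\label{d:levels}
Fix relations $E_3, E_4 \subset \{0,1\}^m \times \{0,1\}^m$, where $E_3$ contains the diagonal. The \emph{level graph} $\mathcal H$ has vertices $(w,r) \in \{0,1\}^m \times \ZZ$. For each $s \in \ZZ$, it has an edge
\begin{align*}
&\text{from } (u,2s) \text{ to } (v,2s+1) && \text{if } (u,v) \in E_3, \\
&\text{from } (v,2s+1) \text{ to } (u,2s+2) && \text{if } (u,v) \in E_4.
\end{align*}
The edges are undirected. The vertex $(w,r)$ has \emph{height} $4r$, and it is \emph{flagged} if $w$ is. For $t \in \NN$, put $I_t = [t - \lfloor t/9 \rfloor, t]$.
\end{defn}

\begin{prop}\label{p:simulation}
Given circuits deciding $E_3$ and $E_4$, one can construct in polynomial time a numerical monoid $S$ and positive integers $g$ and $\kappa$ with the following properties. The atoms of $S$, as well as $g$ and $\kappa$, are bounded by a polynomial in $m$ and the sizes of the circuits. The least atom is $96g$. For each $t \ge 72$, the integer $n(t) = 12(\kappa + tg)$ lies in $S$ and satisfies the following.
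\begin{enumerate}
\item[(a)] Suppose each vertex of $\mathcal H$ with height in $I_t$ is joined to a flagged vertex by a path whose heights all lie in $I_t$. Then $\cat(n(t)) \le 3$.
\item[(b)] Suppose some component of $\mathcal H$ has a vertex with height in $I_t$, but has no flagged vertex whose height is within $8$ of $I_t$. Then $\cat(n(t)) \ge 4$.
\end{enumerate}
\end{prop}

The proof occupies the rest of this subsection. We encode computations by edge labelings of a graph, in the spirit of constraint logic~\cite{ncl}. As in~\cite{reconfiguration}, we then encode local data by integers of polynomial size.

\begin{proof}
\emph{Step 1: labelings.}
We build a loopless multigraph $\Gamma$ of maximum degree at most $3$. Each vertex has a \emph{type} in $\{1,2,3,4\}$ and a set of \emph{approved} $0/1$-labelings of its incident edges.

For each bit of a word $u$, take a path of at least four vertices of type $1$. A labeling is approved at such a vertex when all incident edges have the same label. Do the same for a word $v$, using type $2$. For $j = 3,4$, draw the circuit for $E_j$ using vertices of type $j$. Gates have at most two inputs and approve the labelings that compute correctly. Wires branch at vertices that require equal labels. The output wire ends at a leaf that approves only the label $1$. Each input wire starts at its own vertex on the path of the corresponding bit.

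For a labeling $x$ of all edges, let $V_j(x)$ count the vertices of type $j$ at which $x$ is not approved, and let $V(x) = (V_1(x), \ldots, V_4(x))$. If $V_1(x) = 0$, then $x$ encodes a word $u(x)$. If $V_2(x) = 0$, then it encodes a word $v(x)$. For $j \in \{3,4\}$, the construction has the following properties.
\begin{enumerate}
\item[(G1)] If $V_1(x) = V_1(x') = 0$ and the local labelings of $x$ and $x'$ differ at no more than three vertices, then $u(x) = u(x')$.
\item[(G2)] If $V_1(x) = V_2(x) = V_j(x) = 0$, then $(u(x),v(x)) \in E_j$.
\item[(G3)] If $V_1(x) = 0$ and $(u(x),v) \in E_j$, then relabeling edges that meet no vertex of type $1$ yields $x'$ with $V_1(x') = V_2(x') = V_j(x') = 0$ and $v(x') = v$.
\end{enumerate}
Property (G1) holds because each path retains an unchanged vertex. Properties (G1) and (G3) also hold with the roles of the two words exchanged.

A \emph{state} is a pair $(x,h)$ with $h \in \ZZ$ that satisfies the condition below.
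$$\begin{array}{c|cccc}
h \bmod 8 & 0 & 1,2,3 & 4 & 5,6,7 \\
\hline
\text{must vanish} & V_1 & V_1, V_2, V_3 & V_2 & V_1, V_2, V_4
\end{array}$$
For each $r$ with $|4r - h| < 4$, the state \emph{occupies} the vertex $(u(x),r)$ of $\mathcal H$ if $r$ is even, and the vertex $(v(x),r)$ if $r$ is odd. By (G2), a state occupies either one vertex or two adjacent vertices.

\medskip
\emph{Step 2: pieces.}
Let the \emph{slots} be the vertices of $\Gamma$ and one extra symbol $*$, and let $\ell$ be their number. A \emph{piece} in the slot $\nu \ne *$ is a pair $(\nu,\xi)$, where $\xi$ is any labeling of the edges at $\nu$. A piece in the slot $*$, called a \emph{counter}, is a pair $(\zeta,V) \in [0,7] \times [0,\ell]^4$ such that $V$ satisfies the condition in the table for $h = \zeta$.

Let $\Omega$ be the set of slots and edges, and orient the edges. Write $\ee_\nu, \ee_*, \ee_f$ for the basis of $\ZZ^\Omega$ and $\ee'_1, \ldots, \ee'_4$ for that of $\ZZ^4$. Define vectors in $\ZZ^\Omega \oplus \ZZ^4$ by
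$$\vect(\nu,\xi) = \ee_\nu + \sum_{f \ni \nu} \pm\xi_f\ee_f + \chi\,\ee'_{\mathrm{type}(\nu)}, \qquad \vect(\zeta,V) = \ee_* - \sum_j V_j\ee'_j.$$
Here the sign is positive at the head of $f$ and negative at its tail, while $\chi = 0$ if $\xi$ is approved and $\chi = 1$ otherwise. We extend functions of pieces additively to multisets.

Call a multiset $C$ of pieces \emph{complete} if $\vect(C) = \ee_* + \sum_\nu \ee_\nu$. Equivalently, $C$ consists of the local labelings of a single labeling $x$ together with a counter $(\zeta,V(x))$.

Number the elements of $\Omega$ by $1, \ldots, |\Omega|$. The Vandermonde map $\ZZ^\Omega \to \ZZ^{24}$ given by $\ee_i \mapsto (1,i,\ldots,i^{23})$ kills no nonzero vector with at most $24$ nonzero entries. For a piece $c$, let $\psi(c) \in \ZZ^{29}$ consist of the image of the $\ZZ^\Omega$-part of $\vect(c)$, then the $\ZZ^4$-part, then a final entry $1$. Let $H$ be the largest absolute value of an entry of any $\psi(c)$, and put
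$$\Lambda = 2\ell H + 1, \qquad \theta(c) = \sum_{i=1}^{29} \psi_i(c)\Lambda^{i-1}, \qquad g = \Lambda^{29}.$$
These numbers are polynomially bounded, and $0 < \theta(c) < 2\Lambda^{28} < g/\ell$.

Suppose $C$ and $C'$ have at most $\ell$ pieces each and $\theta(C) \equiv \theta(C') \pmod g$. Then $\theta(C) = \theta(C')$. The entries of $\psi(C) - \psi(C')$ are less than $\Lambda$ in absolute value, so
\begin{equation}\label{e:psi}
\psi(C) = \psi(C').
\end{equation}
Each piece has at most four nonzero entries in $\ZZ^\Omega$. Hence, by the Vandermonde property,
\begin{equation}\label{e:vec}
\vect(C) = \vect(C') \quad \text{if, in addition, } |C|, |C'| \le 3.
\end{equation}
All complete multisets have the same value of $\psi$, and so the same value $\theta_0$ of $\theta$.

\medskip
\emph{Step 3: the monoid.}
Let $y = 8g$. Give $c = (\nu,\xi)$ the \emph{weight} $y + \theta(c)$, and give $c = (\zeta,V)$ the weight $y + \zeta g + \theta(c)$. By~\eqref{e:vec}, distinct pieces have distinct weights. Let $A \subset [y,2y-1]$ consist of these weights and the two further integers $y$ and $y + g$. We identify each piece with its main atom.

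Fix a vertex $\nu_0$ on the path for the leading bit of $u$. Call a pair of pieces \emph{bad} if it consists of
\begin{enumerate}
\item[(B1)] two pieces, possibly equal, in the same slot;
\item[(B2)] two pieces that disagree on a common edge; or
\item[(B3)] a counter with $V_1 = V_2 = V_3 = 0$ and the all-ones labeling at $\nu_0$.
\end{enumerate}
Let $B$ be the set of residues modulo $y$ of the total weights of bad pairs. These residues are nonzero, since they are nonzero modulo $g$. Put
$$S = S(A,B), \qquad \kappa = \theta_0 + \ell y.$$
For $t \ge 72$, we have $n(t) \ge 8Y$, so Lemma~\ref{l:absorb}(a) applies.

Consider a pure factorization of $n(t)$ whose pieces form a complete multiset. Suppose it has counter $(\zeta,V(x))$, along with $i$ copies of $12y$ and $j$ copies of $12(y+g)$. Then
$$8i + 9j + \zeta = t.$$
Each $j \in [0,\lfloor t/9 \rfloor]$ determines exactly one pair $(i,\zeta)$, and $h = t - j$ is congruent to $\zeta$ modulo $8$. We may therefore identify these factorizations with the states $(x,h)$ such that $h \in I_t$.

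Two kinds of transitions between such states are $3$-moves. Changing one edge label replaces two vertex pieces and possibly the counter. Changing $h$ to $h - 1$ replaces the counter and one or two copies of $12y$ by a new counter and one copy of $12(y+g)$.

Conversely, suppose $(x,h)$ and $(x',h')$ are at distance at most $3$. Then $|h - h'| \le 3$, so some $r$ satisfies both $|4r - h| < 4$ and $|4r - h'| < 4$. By (G1),
\begin{equation}\label{e:occupy}
\text{states at distance at most $3$ occupy a common vertex of $\mathcal H$.}
\end{equation}

\medskip
\emph{Step 4: proof of \textup{(a)}.}
By Lemma~\ref{l:absorb}(a) and (b), it suffices to connect each pure factorization without a bad pair to one with a bad pair. Let $C$ be the multiset of pieces of such a factorization. By (B1), $|C| \le \ell$. We also have $\theta(C) \equiv \theta_0 \pmod g$, so \eqref{e:psi} applies to $C$ and a complete multiset. The last entry of $\psi$ shows that every slot is filled. By (B2), the vertex pieces form a labeling $x$. The $\ZZ^4$-part of $\psi$ shows that the counter records $V(x)$. Thus the factorization is a state $(x,h)$.

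The interval $I_t$ has at least nine elements. Keeping $x$ fixed, we can therefore move $h$ to a neighboring multiple $4r$ of $4$ in $I_t$, if it is not one already. The state now occupies a single vertex $(w,r)$.

Let $(w',r \pm 1)$ be an adjacent vertex with height in $I_t$. At height $4r$, only the paths encoding $w$ are constrained. We may thus change the other labels one at a time until we reach the labeling supplied by (G3) for this edge of $\mathcal H$. Four changes of $h$ then give a state that occupies $(w',r \pm 1)$. By hypothesis, repeating this procedure leads to a flagged vertex $(w,r)$. Applying (G3) once more, to $(w,w) \in E_3$, produces a pair of type (B3).

\medskip
\emph{Step 5: proof of \textup{(b)}.}
Let $\mathcal C$ be the given component. Let $\mathcal K$ be the nonempty set of states with $h \in I_t$ that occupy a vertex of $\mathcal C$. All vertices occupied by such a state lie in $\mathcal C$. Since mixed factorizations exist, it suffices to show that no $3$-move leaves $\mathcal K$. Start from $(x,h) \in \mathcal K$, and replace a multiset $D$ of at most three atoms by another such multiset $D'$ with the same sum.

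Suppose $D'$ is pure. The pieces in $D$ and those in $D'$ have congruent values of $\theta$ modulo $g$, so they have the same vector sum by~\eqref{e:vec}. The new factorization is therefore a state, and it lies in $\mathcal K$ by~\eqref{e:occupy}.

Suppose $D'$ is mixed. By Lemma~\ref{l:absorb}(c), there is a multiset $C''$ of at most three pieces that contains a bad pair and has the same value of $\theta$ modulo $g$ as the pieces of $D$. By~\eqref{e:vec}, replacing the pieces of $D$ by $C''$ gives a complete multiset. Its bad pair can only be of type (B3). Its labeling $x''$ therefore satisfies $V_1(x'') = V_2(x'') = V_3(x'') = 0$, and $u(x'')$ is flagged. Moreover, $x''$ differs from $x$ at no more than three vertices.

Let $(w,r)$ be a vertex occupied by $(x,h)$. If $r$ is even, then $w = u(x'')$ by (G1). If $r$ is odd, then $w = v(x'')$, and $(w,r)$ is adjacent to $(u(x''),r-1)$ by (G2). In either case, $\mathcal C$ has a flagged vertex whose height is within $8$ of $h$. This contradicts the hypothesis.
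\end{proof}

\subsection{Hardness for unary input}

\begin{thm}\label{t:unary}
Given the atoms of a numerical monoid $S$ and an element $n \in S$, all in unary, it is \PSPACE-complete to decide whether $\cat(n) \le 3$. This remains true under the promise that the answer is the same for all elements $n + jn_1$ with $j \in \NN$.
\end{thm}

\begin{proof}
Take $F$ as in Lemma~\ref{l:circuit}, and apply Proposition~\ref{p:simulation} to
$$E_3 = E_4 = \{(u,v) : u = v, \text{ or } v = F(u), \text{ or } u = F(v)\}.$$
Fix $t \ge 72$. Suppose $G_F$ is connected, so that every orbit of $F$ reaches $\bot$. If $4r \in I_t$, then $4r' \in I_t$ for some $r' = r \pm 1$. The walk
$$(w,r),\ (F(w),r'),\ (F^2(w),r),\ \ldots$$
reaches a flagged vertex, so $\cat(n(t)) \le 3$.

Suppose $G_F$ is disconnected. Then one of its components has no flagged word. The words occurring in a component of $\mathcal H$ all lie in one component of $G_F$, so Proposition~\ref{p:simulation}(b) gives $\cat(n(t)) \ge 4$.

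Now take $n = n(72)$, which is polynomially bounded, and note that $n(t+8) = n(t) + n_1$.
\end{proof}

\begin{cor}\label{c:nodynamic}
Unless $\mathsf P = \PSPACE$, no algorithm computes $\cat(n)$ in time polynomial in $n$ and $n_k$. Under the same assumption, no algorithm computes $\limsup_{j \to \infty} \cat(n + jn_1)$ in such time.
\end{cor}

\begin{remark}\label{r:nodynamic}
One can of course build the sets $\mathsf Z(n)$ dynamically and compute $\cat(n)$ from them. The dynamic algorithms of~\cite{dynamic} for lengths, delta sets, and $\omega$-primality are valuable because they instead process a polynomial amount of data for each element. It is in this sense that Corollary~\ref{c:nodynamic} answers \cite[Problem~7.4]{dynamic} negatively. The restrictions in Theorems~\ref{t:fixed} and~\ref{t:unary} cannot be combined: when $k$ is fixed, $|\mathsf Z(n)| \le (n+1)^{k-1}$ is polynomial in $n$.
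\end{remark}

\section{Bounding the eventual periodicity of the catenary degree}\label{s:dissonance}

Following the terminology of~\cite{dynamic}, the \emph{dissonance} of $\cat$ is the least $D \in \NN$ such that $\cat$ is periodic on the elements $n \ge D$ of $S$. The corresponding thresholds for $\Delta$ and $\omega$ are bounded by polynomials in $n_k$; see \cite{deltaperiodic} and \cite[Section~6]{dynamic}. We first show that no such bound holds for $\cat$.

\begin{thm}\label{t:lower}
There are a constant $\varepsilon > 0$ and infinitely many numerical monoids $\<n_1, \ldots, n_k\>$ in which the dissonance of the catenary degree exceeds $2^{n_k^\varepsilon}$.
\end{thm}

\begin{proof}
Fix $m \ge 8$, and identify words with residues modulo $2^m$. The flagged words are then $2^{m-1}, \ldots, 2^m - 1$. Apply Proposition~\ref{p:simulation} to
$$E_3 = \{(u,v) : u = v\}, \qquad E_4 = \{(u,v) : u \equiv v + 1 \pmod{2^m}\}.$$
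The resulting monoid has $n_k \le m^C$ for an absolute constant $C$. The components of $\mathcal H$ are the infinite paths
$$\{(w,r) : w \equiv \gamma + \lfloor r/2 \rfloor \pmod{2^m}\}, \qquad \gamma \in \ZZ/2^m\ZZ.$$

Let $t = 2^{m-1}$. As $4r$ ranges over the heights within $8$ of $I_t$, the integer $\lfloor r/2 \rfloor$ ranges over an interval with at most $t/72 + 4 \le 2^{m-1}$ elements. For a suitable $\gamma$, none of the corresponding words is flagged. Thus $\cat(n(2^{m-1})) \ge 4$.

For all sufficiently large $t$, one can travel $2^{m+1}$ levels in at least one direction from any height in $I_t$ without leaving $I_t$. Such a path visits every word, so $\cat(n(t)) \le 3$.

If $\cat$ were periodic from $n(2^{m-1})$ onward, its value there would recur at $n(t)$ for arbitrarily large $t$. The dissonance therefore exceeds $n(2^{m-1}) \ge 2^m \ge 2^{n_k^{1/C}}$. Since the dissonance tends to infinity with $m$, infinitely many monoids arise.
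\end{proof}

For the upper bound, we use O'Neill's description of the catenary degree by Hilbert functions~\cite{factorhilbert}, and make it effective with Fitting ideals.

\begin{lemma}\label{l:fitting}
Let $M$ be a graded module over the standard graded ring $\QQ[X_1, \ldots, X_k]$, presented by $\rho$ generators of degree $e$ and finitely many relations of degree $e+1$. Then either $M_d \ne 0$ for all $d \ge e$, or $M_d = 0$ for all $d \ge e + k\rho$.
\end{lemma}

\begin{proof}
We may assume $\rho \ge 1$. If $M_d = 0$ for some $d \ge e$, then $M$ has finite length. The ideal $J$ of $\rho \times \rho$ minors of the presentation matrix annihilates $M$ and has the same radical as the annihilator \cite[Proposition~20.7]{eisenbud}. Thus $J$ is primary to $\<X_1, \ldots, X_k\>$ and generated in degree $\rho$. It contains a regular sequence of $k$ forms of degree $\rho$, and therefore contains every form of degree greater than $k(\rho - 1)$.
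\end{proof}

\begin{thm}\label{t:upper}
Fix a numerical monoid $S = \<n_1, \ldots, n_k\>$, and let $\lambda = \lcm(n_1, \ldots, n_k)$. Then $\cat(n + \lambda) = \cat(n)$ for all $n \ge \lambda^{2k}$.
\end{thm}

\begin{proof}
Grade $R = \QQ[x_1, \ldots, x_k]$ by $\deg x_i = n_i$. Let $I$ be the ideal generated by the binomials $\xx^\aa - \xx^\bb$ with $\varphi(\aa) = \varphi(\bb)$. Let $I_N$ be generated by those that also satisfy $|\aa|, |\bb| \le N$. In each degree, $I_N$ is spanned by the differences of factorizations at distance at most $N$. Hence, for $n \in S$,
$$\cat(n) \le N \quad \Longleftrightarrow \quad (I/I_N)_n = 0.$$
By Lemma~\ref{l:betti}, we need only consider $N \le 2n_k$. Since $\lambda \ge 2n_k$, the ideal $I_N$ is then generated in degrees at most $2n_k^2 \le n_k\lambda$.

Fix $r \in [0,\lambda-1]$. For a graded $R$-module $L$, put $L' = \bigoplus_{d \ge 0} L_{r + d\lambda}$. Graded by $d$, this is a module over the standard graded ring $R_0 = \QQ[X_1, \ldots, X_k]$, where $X_i = x_i^{\lambda/n_i}$.

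The module $R'$ is free on the monomials $\xx^\aa$ with $\varphi(\aa) \equiv r \pmod \lambda$ and $a_i < \lambda/n_i$ for all $i$. These have degree at most $k - 1$ in the new grading. Its quotient $(R/I)'$ is a shifted copy of $R_0/\<X_2 - X_1, \ldots, X_k - X_1\>$, generated in degree at most $k - 1$. Both modules have Castelnuovo--Mumford regularity at most $k - 1$, so $I'$ has regularity at most $k$.

Put $e = k + n_k$. A truncation at or above the regularity has a linear resolution~\cite{eisenbudgoto}, so $I'_{\ge e}$ is generated in degree $e$ with relations in degree $e + 1$. The module $I_N'$ is generated by products of generators of $I_N$ with monomials satisfying $a_i < \lambda/n_i$. These products have degree at most $e$. Therefore
$$M = I'_{\ge e}\big/(I_N')_{\ge e}$$
has a presentation as in Lemma~\ref{l:fitting}, with $\rho = \dim M_e$.

Since $k < n_k$, we have $e + 1 \le 2n_k \le \lambda$, and so $r + e\lambda < \lambda^2$. It follows that $\rho \le |\mathsf Z(r + e\lambda)| \le \lambda^{2k-2}$ and $e + k\rho \le \lambda^{2k-1}$. By Lemma~\ref{l:fitting}, whether $\cat(r + d\lambda) \le N$ does not depend on $d$ once $d \ge \lambda^{2k-1}$. This holds for every $r$ and $N$.
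\end{proof}

\begin{remark}\label{r:dissonance}
Since $\lambda^{2k} \le n_k^{2k^2}$, the dissonance is polynomial in $n_k$ for fixed $k$, and it never exceeds $2^{2n_k^3}$. Together with Theorem~\ref{t:lower}, this shows that the largest dissonance among monoids with all atoms at most $x$ is $2^{x^{\Theta(1)}}$.
\end{remark}

\section{Future Work}\label{s:futurework}

The constant $34$ in Theorem~\ref{t:fixed} comes from a machine chosen for its short description, and we do not expect it to be optimal.

\begin{prob}\label{pr:threshold}
For which $k$ can $\cat(n)$ be computed in polynomial time in all numerical monoids with $k$ atoms? In particular, is this possible for $k = 4$?
\end{prob}

The number of atoms in Theorems~\ref{t:unary} and~\ref{t:lower} is unbounded. These theorems leave room for bounds in which the superpolynomial factor depends only on $k$.

\begin{prob}\label{pr:fpt}
Can $\cat(n)$ be computed in time $f(k)(n + n_k)^{O(1)}$ for some function $f$? Is its dissonance at most $f(k)\,n_k^{O(1)}$?
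\end{prob}

Finally, Theorem~\ref{t:fixed} concerns one specified element. It does not determine how hard it is to find the set of all catenary degrees of a monoid, whose maximum is easy to find by Theorem~\ref{t:polytime}.

\begin{prob}\label{pr:set}
For fixed $k$, determine the complexity of deciding whether a given integer belongs to $\{\cat(n) : n \in S\}$.
\end{prob}

\end{document}
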